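\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

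\title[Self-duality in tame extensions of prime degree]{A short proof of Tsang's theorem on self-duality in tame extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\neq\bQ$ be a number field and let $L/K$ run over the tame cyclic extensions of odd prime degree $p$. C.~Tsang compared the Galois module classes of the rings of integers $\cO_L$, of those $\cO_L$ which are self-dual, and of the square roots $A_{L/K}$ of the inverse differents $\fD_{L/K}^{-1}$. She showed that each of these sets strictly contains the next for infinitely many $p$. We give a direct proof which needs neither McCulloh's theorems on realizable classes, nor Swan modules, nor the ambiguous class number formula. It rests on the observation that the classes of $\cO_L$, $\fD_{L/K}^{-1}$ and $A_{L/K}$ are obtained by rounding a single rational divisor down, up, and to the nearest integer.
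\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L/K$ be a tame Galois extension of number fields whose group $G$ has odd order. Three $G$-stable fractional ideals are attached to it: the ring of integers $\cO_L$, its trace dual $\fD_{L/K}^{-1}$, and the square root $A_{L/K}$ of $\fD_{L/K}^{-1}$, which is its own trace dual and was studied by B.~Erez in \cite{Erez}. All three are locally free of rank one over $\cO_KG$ by \cite{Ullom}, so they have classes in the locally free class group $\Cl(\cO_KG)$. Two questions arise.

\begin{question}\label{Q1}Is $[\cO_L]$ always equal to $[\fD_{L/K}^{-1}]$?
\end{question}

\begin{question}\label{Q2}When it is, must it equal $[A_{L'/K}]$ for some tame extension $L'/K$ with group $G$?
\end{question}

In $\Cl(\bZ G)$, the equality in Question~\ref{Q1} holds by a theorem of M.~J.~Taylor \cite{Taylor}. In $\Cl(\cO_KG)$, by contrast, C.~Tsang \cite{Tsang} answered both questions negatively over every $K\neq\bQ$. Our aim is to give a simpler proof of her result, which is Theorem~\ref{main} below.

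\subsection{Set-up and notation}
Throughout, $K$ is a number field, $p$ is an odd prime unramified in $K$, and $G=\langle s\rangle$ is cyclic of order $p$. By a \emph{tame extension} we mean a tame Galois field extension $L/K$ together with an identification $\Gal(L/K)=G$. Here tameness amounts to being unramified above $p$. With $L/K$ running over the tame extensions, put
\begin{align*}
R(\cO_KG)&=\{[\cO_L]\},\\
R_{\sd}(\cO_KG)&=\{[\cO_L]:[\cO_L]=[\fD_{L/K}^{-1}]\},\\
\cA^t(\cO_KG)&=\{[A_{L/K}]\}.
\end{align*}
Over the commutative ring $\cO_KG$, stably isomorphic locally free modules of rank one are isomorphic (take top exterior powers). We may therefore read $[X]$ as the isomorphism class of $X$.

Let $\zeta$ be a primitive $p$th root of unity, and put $F=K(\zeta)$ and $\lambda=1-\zeta$. Then $p/\lambda^{p-1}$ is a unit, and each prime of $K$ above $p$ is totally ramified in $F$, with ramification index $p-1$. Hence $\cO_F/\lambda\cO_F=\cO_K/p\cO_K$, and $\Delta=\Gal(F/K)$ consists of the maps $\sigma_k:\zeta\mapsto\zeta^k$ for all $k$ prime to $p$. In any number field, $x\equiv y\pmod{\mu}$ will mean that $x$, $y$ and $(x-y)/\mu$ are integral at all primes above $p$.

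A \emph{divisor} is a finite sum $Z=\sum Z_\fq\fq$ over the prime ideals $\fq\nmid p$ of $F$, with $Z_\fq\in\bZ$. For a \emph{rational divisor} we allow $Z_\fq\in\bQ$. We shall work with two ray class groups, both written additively:
\begin{align*}
\cC&=\{\text{divisors}\}/\{\dv(y):y\in F,\ y\equiv1\ (\mathrm{mod}\ \lambda)\},\\
\cB&=\text{the ray class group of $K$ modulo $p$ and all real places}.
\end{align*}
Both are finite, and $\Delta$ acts on $\cC$. Finally, put
\[ h_p=|\cB|\qquad\text{and}\qquad \eta=\sum_{p/2<j<p}\sigma_j^{-1}\in\bZ\Delta.\]

Beyond basic facts on ramification and ray classes, we use three classical theorems, all found in \cite{Neukirch}: Dirichlet's unit theorem, Chebotarev's density theorem, and the existence in every ray class of infinitely many prime ideals of degree one.

\subsection{Statements of the results}
The theorem to be proved is the following.

\begin{thm}[{\cite[Theorem 1.9]{Tsang}}]\label{main}
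Let $K$ be a number field other than $\bQ$.
\begin{enumerate}[(a)]
\item There are infinitely many $p$ with $R(\cO_KG)\supsetneq R_{\sd}(\cO_KG)$.
\item There are infinitely many $p$ with $R_{\sd}(\cO_KG)\supsetneq\cA^t(\cO_KG)$.
\end{enumerate}
\end{thm}

All the Galois module theory that we need is in the next proposition, which will be proved from scratch in Section~\ref{modules}.

\begin{prop}\label{key}
The group $\cC$ may be identified with a set of isomorphism classes of $\cO_KG$-modules in such a way that the following hold.
\begin{enumerate}[(a)]
\item For every tame extension $L/K$, we have $[\cO_L]\in\cC$ and
\[ [\fD_{L/K}^{-1}]=-\sigma_{-1}[\cO_L],\qquad [A_{L/K}]=(\sigma_2-1)[\cO_L].\]
\item We have $\eta\,\cC\subset R(\cO_KG)$.
\item We have $\cA^t(\cO_KG)\subset R_{\sd}(\cO_KG)$.
\end{enumerate}
\end{prop}

It reduces both parts of the theorem to properties of the single integer $h_p$.

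\begin{prop}\label{criteria}The following hold.
\begin{enumerate}[(a)]
\item If $h_p$ has a prime factor $\ell\nmid p-1$, then $R(\cO_KG)\supsetneq R_{\sd}(\cO_KG)$.
\item If $4\mid h_p$ and $p\equiv-1\pmod 8$, then $R_{\sd}(\cO_KG)\supsetneq\cA^t(\cO_KG)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{key}~(a), an element of $R(\cO_KG)$ lies in $R_{\sd}(\cO_KG)$ exactly when it is killed by $1+\sigma_{-1}$.

If $y\in F$ and $y\equiv1\pmod\lambda$, then $N_{F/K}(y)$ is congruent to $1$ modulo $p$, and it is totally positive because $F$ is totally imaginary. The ideal norm thus induces a $\Delta$-invariant homomorphism $N:\cC\to\cB$. Each class in the kernel of the absolute norm $\cB\to(\bZ/p\bZ)^\times$ contains a prime ideal, which splits completely in $F$ and so is a norm. Therefore
\begin{equation}\label{index}[\cB:N(\cC)]\text{ divides }p-1.\end{equation}

(a) By \eqref{index}, there is an $x\in\cC$ such that $N(x)$ has order $\ell$. Then $\eta x$ lies in $R(\cO_KG)$ by Proposition~\ref{key}~(b). It does not lie in $R_{\sd}(\cO_KG)$, since
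\[ N\big((1+\sigma_{-1})\eta x\big)=(p-1)N(x)\neq0.\]

(b) The subgroup $Q$ of squares in $\Delta$ has odd order and contains $\sigma_2$, and $\Delta=Q\times\langle\sigma_{-1}\rangle$. Put $\nu=\sum_{\sigma\in Q}\sigma$. By \eqref{index}, the group $N(\cC)$ has even order. Hence so does $N(\nu\,\cC)=|Q|\cdot N(\cC)$, and so does $\nu\,\cC$. The elements of order two in $\nu\,\cC$ are then odd in number, so the involution $\sigma_{-1}$ fixes one of them, say $c$. Thus $c$ is fixed by all of $\Delta$. As $\eta$ and $\nu$ each have an odd number of terms,
\[ \eta c=c,\qquad(1+\sigma_{-1})c=0,\qquad \nu c=c\neq0.\]
The first two relations give $c\in R_{\sd}(\cO_KG)$. The third gives $c\notin\cA^t(\cO_KG)$, because $\nu(\sigma_2-1)=0$. So the inclusion in Proposition~\ref{key}~(c) is strict.
\end{proof}

\begin{example}
For $K=\bQ$ we have $h_p=p-1$, and neither hypothesis is ever met. For $K=\bQ(\sqrt{-1})$ we have $h_{23}=(23^2-1)/4=4\cdot3\cdot11$, so $p=23$ meets both.
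\end{example}

In Section~\ref{primes}, we shall find infinitely many $p$ of each kind whenever $K\neq\bQ$.

\subsection{Relation to earlier work}
The proof in \cite{Tsang} rests on L.~R.~McCulloh's determination of $R(\cO_KG)$ in \cite{Mc83,Mc87}, on formulas of A.~Fr\"ohlich, D.~Burns and Tsang involving Adams operations, and on the lower bound for the Swan subgroup due to C.~Greither, D.~R.~Replogle, K.~Rubin and A.~Srivastav \cite{GRRS}. For totally real $K$, part (b) needs a separate argument there, through the maximal order and Chevalley's ambiguous class number formula. None of these results is assumed here. The rounding description in Lemma~\ref{round}, together with one Kummer construction, replaces the first two. The norm to $\cB$ replaces the others: since $\cB$ records signs at the real places, the totally real case comes down to counting generators.

Several ideas are borrowed. The description of module classes by $\cC$ in Lemma~\ref{lattice} is known; see J.~Brinkhuis \cite{Brinkhuis}. Reading off $[\cO_L]$ from a Kummer generator, and realizing classes by means of primes in ray classes, are classical methods; see \cite{Mc77,Childs,Gomez}. In particular, Lemma~\ref{twist} is a special case of the theorem of \cite{Mc83}, and Proposition~\ref{key} collects known facts (compare \cite[Section 1]{Tsang}). The use of an invariant class of order two when $p\equiv-1\pmod8$ is due to Tsang \cite[Proposition 1.8]{Tsang}. The choice of Frobenius elements in Section~\ref{primes} follows \cite[Proposition 9]{GRRS} and \cite[Lemma 2.5]{Tsang}.

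\section{Comparison of the three ideals}\label{modules}

This section is devoted to Proposition~\ref{key}.

\subsection{The module attached to a divisor}
Identify $KG$ with $K\times F$ by $s\mapsto(1,\zeta)$. For a divisor $Z$, put $I(Z)=\prod\fq^{-Z_\fq}$ and
\[ P(Z)=\{(t,y)\in\cO_K\times I(Z): t\equiv y\ (\mathrm{mod}\ \lambda)\}.\]
This is an $\cO_KG$-lattice spanning $K\times F$. It projects onto both $\cO_K$ and $I(Z)$, since each of these maps onto $\cO_F/\lambda\cO_F$.

\begin{lem}\label{lattice}
We have $P(Z)\simeq P(Z')$ if and only if $Z$ and $Z'$ have the same class in $\cC$.
\end{lem}

\begin{proof}
An isomorphism is multiplication by some $(u,v)\in K^\times\times F^\times$. The first projection shows that $u\in\cO_K^\times$, so after scaling we may take $u=1$. The second projection gives $Z'=Z-\dv(v)$, and the image of an element $(1,y)\in P(Z)$ shows that $v\equiv1\pmod\lambda$. Conversely, for any $v$ with these two properties, multiplication by $(1,v)$ is an isomorphism.
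\end{proof}

From now on, we identify the class of $Z$ in $\cC$ with $[P(Z)]$.

\subsection{Kummer generators}
For a tame extension $L/K$, put $E=LF$. As $p$ and $p-1$ are coprime, $\Gal(E/K)=G\times\Delta$. The Lagrange resolvent $\rho(x)=\sum_{j=0}^{p-1}\zeta^{-j}s^j(x)$ of $x\in L$ satisfies
\begin{equation}\label{resolvent}
\rho(sx)=s\rho(x)=\zeta\rho(x),\qquad px=\Tr_{L/K}(x)+\Tr_{E/L}(\rho(x)).
\end{equation}
Moreover, $\rho(x)\equiv\Tr_{L/K}(x)\pmod\lambda$ when $x$ is integral above $p$.

\begin{definition}
A \emph{Kummer generator} for $L/K$ is an element $w\in E$ with $s(w)=\zeta w$ and $w\equiv1\pmod\lambda$. An element $\alpha\in F^\times$ is \emph{admissible} if $\alpha\equiv1\pmod{\lambda^p}$ and $\sigma_k(\alpha)/\alpha^k$ is a $p$th power in $F$ for all $k$ prime to $p$.
\end{definition}

Kummer generators exist: by tameness some $x\in\cO_L$ has trace $1$, and we may take $w=\rho(x)$. For any Kummer generator $w$, the elements $w^p$ and $\gamma_k=\sigma_k(w)/w^k$ are fixed by $s$, so they lie in $F$. With the binomial theorem, this shows that $w^p$ is admissible. It also shows that the rational divisor $D=\frac1p\dv(w^p)$ satisfies
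\begin{equation}\label{eigen}
\sigma_kD=kD+\dv(\gamma_k),\quad\text{where }\gamma_k\equiv1\pmod\lambda.
\end{equation}

\begin{lem}\label{kummer}
If $\alpha$ is admissible and is not a $p$th power in $F$, then $\alpha=w^p$ for a Kummer generator $w$ of some tame extension $L/K$.
\end{lem}

\begin{proof}
Let $w^p=\alpha$ and $E=F(w)$, and let $s$ act on $E/F$ by $w\mapsto\zeta w$. If $\sigma_k(\alpha)=\gamma^p\alpha^k$ with $\gamma\in F$, then $w\mapsto\gamma w^k$ extends $\sigma_k$ to an automorphism of $E$ commuting with $s$. Since $\Delta$ is cyclic, $E/K$ is abelian of degree $p(p-1)$. Hence $E=LF$ with $\Gal(L/K)=G$.

The element $z=(w-1)/\lambda$ generates $E/F$ and is a root of the monic polynomial $g(X)=\lambda^{-p}((1+\lambda X)^p-\alpha)$. At the primes above $p$, the coefficients of $g$ are integral and $g'(z)=p\lambda^{1-p}w^{p-1}$ is a unit. So $w\equiv1\pmod\lambda$, and $E/F$ is unramified above $p$. The ramification indices of $E/K$ above $p$ are then $p-1$, whence $L/K$ is tame.
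\end{proof}

\subsection{Rounding}
For a rational divisor $D$ with coefficients in $\frac1p\bZ$, let $\lfloor D\rfloor$, $\lceil D\rceil$ and $\lfloor D\rceil$ be obtained by rounding each coefficient down, up, and to the nearest integer, respectively. There are no ties, as $p$ is odd.

\begin{lem}\label{round}
Let $w$ be a Kummer generator for a tame extension $L/K$, and put $D=\frac1p\dv(w^p)$. Then
\[ \cO_L\simeq P(\lfloor D\rfloor),\qquad \fD_{L/K}^{-1}\simeq P(\lceil D\rceil),\qquad A_{L/K}\simeq P(\lfloor D\rceil).\]
\end{lem}

\begin{proof}
Let $\fr$ be the product of the primes of $L$ ramified over $K$. By tameness, the three ideals are $\fA=\fr^{-e}$ with $e=0$, $p-1$ and $(p-1)/2$, respectively. The three divisors are given by $Z_\fq=\lfloor D_\fq+e/p\rfloor$ for the same $e$. We claim that
\begin{equation}\label{ideal}
\{y\in F: yw\in\fA\cO_E\}=I(Z).
\end{equation}
Above $p$ this is clear, since there $w$ is a unit and $\fA$ is trivial. At $\fq\nmid p$, the extension $F/K$ is unramified. If the prime of $K$ below $\fq$ ramifies in $L$, the condition on $y$ therefore reads $v_\fq(y)+D_\fq\geq-e/p$. Otherwise it reads $v_\fq(y)+D_\fq\geq0$, and $D_\fq$ is an integer. In both cases it says that $v_\fq(y)\geq-Z_\fq$, as claimed.

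By \eqref{resolvent}, the map
\[ L\longrightarrow K\times F;\qquad x\longmapsto(t,y)=(\Tr_{L/K}(x),\,\rho(x)/w)\]
is $KG$-linear and injective, hence bijective. It sends $\fA$ into $P(Z)$, by \eqref{ideal} and because $\Tr_{L/K}(\fA)\subset\fA\cap K=\cO_K$. Conversely, suppose that $(t,y)\in P(Z)$. Then $px=t+\Tr_{E/L}(yw)$ lies in $\fA$ by \eqref{ideal}. Also $yw\equiv t\pmod\lambda$, so
\[ px\equiv t+(p-1)t\equiv0\pmod\lambda.\]
Since $p$ is unramified in $L/\bQ$, it follows that $x$ is integral above $p$. Thus $x\in\fA$.
\end{proof}

\begin{lem}\label{twist}
Let $\alpha$ be admissible and put $D=\frac1p\dv(\alpha)$. For every divisor $Z$, the class of $\lfloor D\rfloor+\eta Z$ lies in $R(\cO_KG)$.
\end{lem}

\begin{proof}
Choose a prime $\fq_1$ in the class of $Z$ in $\cC$, and then a prime $\fq_2$ in the ray class of $-2\fq_1$ modulo $\lambda^p$. Thus
\[ 2\fq_1+\fq_2=\dv(\beta)\quad\text{with }\beta\equiv1\pmod{\lambda^p}.\]
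Each has infinitely many choices of degree one, so we may assume that the $2(p-1)$ primes $\sigma_j^{-1}\fq_i$ are distinct and do not occur in $D$.

The element $\theta=\sum_{j=1}^{p-1}j\sigma_j^{-1}$ satisfies $(\sigma_k-k)\theta\in p\bZ\Delta$, so $\alpha'=\alpha\beta^\theta$ is admissible. It is not a $p$th power, since $v_{\fq_2}(\alpha')=1$. Finally,
\[ \tfrac1p\dv(\alpha')=D+\sum_{j=1}^{p-1}\Big(\frac{2j}{p}\,\sigma_j^{-1}\fq_1+\frac jp\,\sigma_j^{-1}\fq_2\Big)\]
rounds down to $\lfloor D\rfloor+\eta\fq_1$. Now apply Lemmas~\ref{kummer} and~\ref{round} to $\alpha'$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
Part (b) is Lemma~\ref{twist} with $\alpha=1$. For the other parts, take $L/K$ and $D$ as in Lemma~\ref{round}, and write $\sim$ for equality in $\cC$. By \eqref{eigen}, we have $\sigma_k\lfloor D\rfloor\sim\lfloor kD\rfloor$. Part (a) therefore follows from the elementary identities
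\[ \lceil D\rceil=-\lfloor-D\rfloor\qquad\text{and}\qquad\lfloor D\rceil=\lfloor2D\rfloor-\lfloor D\rfloor.\]

For part (c), let $S_j$ be the sum of the primes at which $D$ has fractional part $j/p$, where $0<j<p$. By \eqref{eigen}, the coefficient of $D$ at $\sigma_j^{-1}\fq$ is congruent to $jD_\fq$ modulo $\bZ$, so $S_j=\sigma_j^{-1}S_1$. Hence
\[ \lfloor D\rceil=\lfloor D\rfloor+\sum_{p/2<j<p}S_j=\lfloor D\rfloor+\eta S_1,\]
and $[A_{L/K}]\in R(\cO_KG)$ by Lemma~\ref{twist}. Moreover, $\sigma_{-1}\lfloor D\rceil\sim\lfloor-D\rceil=-\lfloor D\rceil$ by \eqref{eigen}. So this class lies in $R_{\sd}(\cO_KG)$ by part (a).\qed

\section{Comparison of the three sets of classes}\label{primes}

In this section, we deduce Theorem~\ref{main} from Proposition~\ref{criteria}. Let $r_1$ be the number of real places of $K$. The classes of principal ideals form a subgroup of $\cB$ isomorphic to
\[ W_p=\big((\cO_K/p\cO_K)^\times\times\{\pm1\}^{r_1}\big)\big/\big(\text{image of }\cO_K^\times\big),\]
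so $|W_p|$ divides $h_p$.

Let $\widetilde K\subset\mathbb{C}$ be the Galois closure of $K/\bQ$. For $m\geq2$, let $M_m$ be generated over $\widetilde K$ by all $m$th roots of all units of $\widetilde K$. It is Galois over $\bQ$, contains the $m$th roots of unity, and has finite degree by the unit theorem. For $\tau\in\Gal(M_m/\bQ)$, say that a prime $p\nmid 2m$ \emph{belongs to $\tau$} if it is unramified in $M_m$ and its Frobenius class contains $\tau$. By Chebotarev's theorem, infinitely many primes belong to each $\tau$.

\begin{lem}\label{frob}
Let $\tau\in\Gal(M_m/\bQ)$ have prime order and be non-trivial on $\widetilde K$. Then $m\mid h_p$ for every $p$ belonging to $\tau$.
\end{lem}

\begin{proof}
Replacing $\tau$ by a conjugate, we may assume that it is non-trivial on $K$. Let $\mathfrak P\mid p$ be a prime of $M_m$ with Frobenius element $\tau$. Its decomposition group $\langle\tau\rangle$ has prime order, and so meets $\Gal(M_m/K)$ trivially. Hence $\mathfrak P$ and $\mathfrak P\cap K$ have the same residue field $\kappa$. This field contains $m$ distinct $m$th roots of unity, and every unit of $K$ is an $m$th power in it. Thus $W_p$ maps onto the group $\kappa^\times/(\kappa^\times)^m$ of order $m$.
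\end{proof}

\subsection{Proof of Theorem~\ref{main} (a)}
Since $K\neq\bQ$, some prime $f$ divides $[\widetilde K:\bQ]$. Take a prime $\ell\equiv1\pmod f$ unramified in $\widetilde K$, and a primitive $\ell$th root of unity $\zeta_\ell$. In the group
\[ \Gal(\widetilde K(\zeta_\ell)/\bQ)=\Gal(\widetilde K/\bQ)\times(\bZ/\ell\bZ)^\times,\]
choose an element whose two components both have order $f$. The degree of $M_\ell/\widetilde K(\zeta_\ell)$ is a power of $\ell\neq f$, so this element lifts to some $\tau\in\Gal(M_\ell/\bQ)$ of order $f$. If $p$ belongs to $\tau$, then $\ell\mid h_p$ by Lemma~\ref{frob}, while $\ell\nmid p-1$ because $\tau$ moves $\zeta_\ell$. So Proposition~\ref{criteria}~(a) applies to $p$.\qed

\subsection{Proof of Theorem~\ref{main} (b)}
Let $\tau$ be complex conjugation on $M_4$, and let $p$ belong to $\tau$. Since $M_4$ contains the fourth roots of $-1$, we have $p\equiv-1\pmod8$. If $\tau$ is non-trivial on $\widetilde K$, then $4\mid h_p$ by Lemma~\ref{frob}. Otherwise $K$ is totally real, of degree $n\geq2$ say, and $p$ splits completely in $K$. Then $W_p$ is the quotient of a product of $2n$ cyclic groups of even order by a subgroup with $n$ generators, so $2^n\mid h_p$. In either case, Proposition~\ref{criteria}~(b) applies to $p$.\qed

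\end{document}
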